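\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lnu}{\underline{\nu}}

\title{Checking Cheap Talk at Every Price}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who always wants to sell talks to a buyer who can check one of $N$ binary attributes. Ball and Gao identify a sender-optimal equilibrium at $N-1$ isolated prices in the range where communication benefits the sender. We study the whole range. The highest equilibrium buying probability is always a step function of the price, and we find it exactly for $N\le 3$. For every $N\ge3$, every valuation, and an open set of priors, we determine it to first order at every price. It then has at least $2^{N-1}-1$ steps, governed by fractional covering numbers of hypergraphs, and its exact value reveals whether a given Steiner system exists. A general formula would therefore decide which finite projective planes exist. We also determine when a mediator attains the bound of Ball and Gao, and we extend their results on Pareto efficiency and receiver optimality to any number of checks.
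\end{abstract}

\noindent\textbf{Keywords:} cheap talk, partial verification, combinatorial designs

\noindent\textbf{JEL Classification Codes:} C72, D82, D83

\section{Introduction}

A buyer who cannot inspect everything may let the seller tell him where to look. \citet{BG} show that such advice can matter even if the seller wants a sale regardless of quality. In their model, a product has $N$ binary attributes and a fixed price. The seller (the sender) observes the attributes and sends a costless message. The buyer (the receiver) checks one attribute and then decides whether to buy. In their \emph{top-$k$ equilibrium}, the sender names her $k$ best attributes, and the receiver buys if a random one of these turns out to be good.

How much can the sender gain from talking? Ball and Gao find the interval of prices on which she can gain at all. Their Theorem~3 shows that the top-$k$ equilibrium is sender-optimal at one price, the highest at which it exists. This settles $N-1$ points of the interval. For the other prices there are two natural guesses. The best top equilibrium might remain optimal, or some other equilibrium might attain the upper bound used in their proof. We show that if $N\ge3$, both guesses are false for every prior and every valuation, and we describe what happens instead.

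Theorem~\ref{t:steps} shows that the highest equilibrium buying probability is a step function of the price. Each top equilibrium is sender-optimal on a nondegenerate interval. Between any two consecutive such intervals lies another, on which it is optimal for the players to disregard one attribute altogether. Theorem~\ref{t:three} shows that for $N\le3$ these equilibria solve the problem at every price.

With more attributes, many more equilibria are needed. We construct \emph{design equilibria}, in which attributes carry unequal weights and only certain sets may be recommended. We analyze them under \emph{steep} priors, where most products have at most one flaw and the rest tend to be very poor. Theorem~\ref{t:design} shows that every design equilibrium is sender-optimal at some price. Theorem~\ref{t:cover} determines the sender's optimum to first order at every price, and shows that it has exponentially many steps. Theorem~\ref{t:steiner} shows that the optimum at one explicit price reaches an explicit threshold if and only if a Steiner system $S(2,k,N)$ exists. With $157$ attributes, this is the question of whether there is a projective plane of order $12$.

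We thus do not obtain a formula for arbitrary priors when $N\ge4$, and Theorem~\ref{t:steiner} identifies an obstacle to any formula that covers all $N$. A mediator changes the picture. Theorem~\ref{t:med} characterizes the prices at which mediation attains the upper bound, and these include all the prices at which the combinatorial structure above appears. Finally, Theorem~\ref{t:many} lets the receiver check several attributes, a case in which Ball and Gao construct equilibria but do not compare them with all others.

Section~\ref{s:model} sets up the model. Section~\ref{s:value} treats arbitrary priors, and Section~\ref{s:design} treats steep priors. Sections~\ref{s:med} and~\ref{s:many} cover mediation and multiple checks. Section~\ref{s:concl} concludes. The longer proofs are in the appendix.

\subsection{Related literature}

The closest work is \citet{BG}, whose model and upper bound we use throughout. They observe that there are equilibria in which only a subset of the attributes is ranked, but they do not study the optimality of these equilibria. An earlier version \citep{BG19} characterizes symmetric equilibria. Our new equilibria are asymmetric. The verification technology comes from \citet{GR}, who show that the receiver's optimal mechanism needs no commitment. In \citet{CE}, as in our design equilibria, the receiver checks different dimensions with different probabilities, but the goal there is full learning.

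Without verification, \citet{LR} give a geometric characterization of the sender's best equilibrium when her preferences are state-independent. For general finite cheap talk games, \citet{BTXZ} prove that approximating her best payoff is NP-hard. Their reduction builds a combinatorial problem into the payoffs. Here the primitives are fully symmetric, and the combinatorial structure arises in equilibrium. Our comparison with mediation parallels \citet{GHPS}, where cheap talk matches a mediator only at isolated values of the bias.

We borrow several combinatorial ideas. Balanced families are due to \citet{Bon} and \citet{Sha}. The possible values of fractional covering numbers are studied by \citet{CFGG}. Our count of these values uses the recursion behind the tree of \citet{CW}, and the rank argument for Steiner systems is that of \citet{Bose}.

\section{Model}\label{s:model}

The model is that of \citet{BG}. The state is $\theta\in\{0,1\}^N$, with $N\ge2$. We identify $\theta$ with the set of good attributes in $[N]=\{1,\dots,N\}$ and also call it the sender's type. The prior $\pi$ is exchangeable with full support, and $\pi_j$ is the probability that $|\theta|=j$. The product is worth $v_{|\theta|}$ to the receiver, where $0\le v_0<\dots<v_N$. A sale at price $p>0$ gives the sender (she) $p$ and the receiver (he) $v_{|\theta|}-p$. Otherwise both get zero. The sender observes $\theta$ and sends a message from a Polish space with at least $2^N$ elements. The receiver then observes one attribute of his choice and decides whether to buy. Equilibrium means Nash equilibrium.

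After a message $m$, the receiver in effect draws one of the \emph{plans} $0$, $1$, $\theta_i$, $1-\theta_i$. Each plan is a function of the state that equals one when he buys. Let $f_m(\theta)$ be the resulting buying probability, and let $\sigma(m\mid\theta)$ be the sender's strategy. Put
\[
W_j=\pi_j(v_j-p),\qquad w(\theta)=W_{|\theta|}\Big/\binom{N}{|\theta|}.
\]
A type is \emph{high} if $w(\theta)>0$ and \emph{low} if $w(\theta)<0$. Lemma~\ref{l:finite} lets us assume that there are finitely many messages. A strategy profile is then an equilibrium if and only if
\begin{enumerate}[label=(\alph*)]
\item each type $\theta$ sends only messages that attain $q(\theta):=\max_m f_m(\theta)$;
\item each plan $g$ used after $m$ maximizes $\sum_\theta w(\theta)\sigma(m\mid\theta)g(\theta)$.
\end{enumerate}
The \emph{outcome} is the vector $q=(q_0,\dots,q_N)$, where $q_j$ is the average of $q(\theta)$ over $|\theta|=j$. Define
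\[
x(q)=\sum_j\pi_jq_j,\qquad y(q)=\sum_j\pi_jv_jq_j,\qquad u(q)=\sum_jW_jq_j.
\]
The sender gets $px(q)$ and the receiver gets $u(q)=y(q)-px(q)$. Our object of study is
\[
V(p)=\max\{x(q): q\text{ is an equilibrium outcome at price }p\}.
\]

\subsection{Known results}

In the top-$k$ profile, the sender names $k$ best attributes, breaking ties uniformly. The receiver uses the plan $\theta_i$ for a uniformly drawn named attribute $i$. The outcome is $q^k_j=\min\{j/k,1\}$. Let $q^0=(1,\dots,1)$ and $(x_k,y_k)=(x(q^k),y(q^k))$. The receiver can obtain $q^N$ by ignoring the message, so every equilibrium outcome satisfies
\begin{equation}\label{e:IR}
u(q)\ge u_0:=u(q^N).
\end{equation}
If $x(q)>x_N$, then \eqref{e:IR} says that $p$ is at most the \emph{break-even price}
\[
\bar p(q)=\frac{y(q)-y_N}{x(q)-x_N}.
\]
Write $\bar p_k=\bar p(q^k)$, $\lnu=\bar p(q^0)=\E[v_{|\theta|}\mid\theta_1=0]$, and $\bar\nu=\E[v_{|\theta|}\mid\theta_1=1]$. For $\lnu\le p\le\bar\nu$, the receiver's best payoff without communication is $u_0$. We use three results of \citet{BG}.
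\begin{enumerate}[label=(F\arabic*)]
\item (Theorem 1 and Lemma 2.) We have $\lnu<\bar p_1<\dots<\bar p_{N-1}<\bar\nu$. For $1\le k<N$ and $p\ge\lnu$, the top-$k$ profile is an equilibrium if and only if $p\le\bar p_k$.
\item (Lemmas 1 and 2.) Let $\hat y$ interpolate linearly between the points $(0,0)$, $(x_N,y_N),\dots,(x_0,y_0)$. Its successive slopes strictly decrease. Whenever the sender is playing a best response, $y(q)\le\hat y(x(q))$.
\item (Theorem 2.) Some equilibrium gives the sender more than her best no-communication payoff if and only if $p\in I:=(\lnu,\bar p_{N-1}]$.
\end{enumerate}
By (F3), only prices in $I$ need attention. By (F2), the map $x\mapsto(\hat y(x)-y_N)/(x-x_N)$ is a continuous, strictly decreasing bijection from $[x_{N-1},1]$ to $[\lnu,\bar p_{N-1}]$. Let $\bar x$ be its inverse. Then \eqref{e:IR} gives
\begin{equation}\label{e:bound}
V(p)\le\bar x(p),\qquad p\in I.
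\end{equation}
The sender-optimality result of Ball and Gao is that $V(\bar p_k)=\bar x(\bar p_k)=x_k$.

\section{Tracing the sender's value}\label{s:value}

In this section, the prior and the valuation are arbitrary.

\begin{lem}[Finitely many extreme outcomes]\label{l:finite}
The buying probabilities $q(\theta)$ of any equilibrium can be obtained in an equilibrium with at most $2^N$ messages. Moreover, there is a finite set $\cV_N$, depending only on $N$, such that for all $\pi$, $v$, and $p$, every equilibrium outcome is a convex combination of equilibrium outcomes that lie in $\cV_N$.
\end{lem}

In particular, the maximum defining $V(p)$ is attained. The reason for the lemma is that the primitives affect which plans the receiver is willing to use, while the probabilities he puts on those plans are restricted only by the sender's incentives.

For $k=1,\dots,N-2$, the \emph{trimmed top-$k$ profile} is the top-$k$ profile played on the first $N-1$ attributes. Its outcome $\tilde q^k$ equals $(N-1)j/(Nk)$ for $j\le k$ and $1$ for $j>k$. Hence
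\[
\tilde q^k=\frac{N-k-1}{N}\,q^k+\frac{k+1}{N}\,q^{k+1}.
\]
So $(x(\tilde q^k),y(\tilde q^k))$ lies on the graph of $\hat y$, strictly between two vertices. With $\tilde p_k=\bar p(\tilde q^k)$, it follows that $\bar p_k<\tilde p_k<\bar p_{k+1}$ and $\bar x(\tilde p_k)=x(\tilde q^k)$.

\begin{thm}[Steps]\label{t:steps} The following hold.
\begin{enumerate}[label=(\roman*)]
\item $V$ is a step function, and \eqref{e:bound} is strict at all but finitely many prices.
\item There is $\delta>0$ such that each top-$k$ equilibrium is sender-optimal on $[\bar p_k-\delta,\bar p_k]$, and each trimmed top-$k$ profile is a sender-optimal equilibrium on $[\tilde p_k-\delta,\tilde p_k]$.
\item For $k=1,\dots,N-2$, no top equilibrium is sender-optimal at any price in $(\bar p_k,\tilde p_k]$.
\end{enumerate}
\end{thm}

\begin{proof}
For each $q\in\cV_N$, the set of prices at which $q$ is an equilibrium outcome is a projection of a semialgebraic set, hence a finite union of points and intervals. So $V$ is a step function. Since $\bar x$ is strictly decreasing, (i) follows.

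Next, we show that the trimmed top-$k$ profile is an equilibrium for $\lnu\le p\le\tilde p_k$. Given that $j$ of the first $N-1$ attributes are good, the expected value of the product lies in $(v_j,v_{j+1})$, so it strictly increases in $j$. These attributes therefore form an instance of the model, with the same $\lnu$ and the same no-communication point $(x_N,y_N)$. By (F1), the only deviation left to consider is checking attribute $N$. By symmetry, the message is independent of $(\theta_N,|\theta|)$. After any message, this deviation thus yields at most $u_0$, while obedience yields $u(\tilde q^k)\ge u_0$.

Part (iii) follows from (F1), because $x(\tilde q^k)>x_{k+1}$. For (ii), let $q$ be $q^k$ or $\tilde q^k$. At prices slightly below $\bar p(q)$, we have $x(q)\le V(p)\le\bar x(p)$. As $p$ rises to $\bar p(q)$, the right side tends to $x(q)$. Since $V$ takes finitely many values, it equals $x(q)$ near $\bar p(q)$.
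\end{proof}

With at most three attributes, there are no further steps.

\begin{thm}[Two or three attributes]\label{t:three}
For every $N$, the top-$1$ equilibrium is sender-optimal if $\lnu<p\le v_1$. For $N=2$, this covers all of $I$. For $N=3$,
\[
V(p)=\pi_2+\pi_3+\pi_1\cdot
\begin{cases}
1&\text{if }\lnu<p\le\bar p_1,\\
2/3&\text{if }\bar p_1<p\le\tilde p_1,\\
1/2&\text{if }\tilde p_1<p\le\bar p_2.
\end{cases}
\]
\end{thm}

\section{Constructing the design equilibria}\label{s:design}

In this section, we fix $N\ge3$ and an arbitrary valuation $v$. A prior is \emph{$\e$-steep} if
\[
\pi_0<\e\min\{\pi_{N-1},\pi_N\}\qquad\text{and}\qquad \pi_{j+1}<\e\pi_j\quad\text{for }j=0,\dots,N-3.
\]
These priors form an open set. For an example, suppose that the product is a lemon with probability $\eta^{N+1}$. Conditional on its quality, the attributes are independently good, with probability $\eta$ for a lemon and $1-\eta^N$ otherwise. This prior is $\e$-steep for small $\eta$.

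We say that a statement holds \emph{for steep priors} if there is $\e_0>0$, depending only on $N$ and $v$, such that it holds for every $\e$-steep prior with $\e\le\e_0$. Constants in $O(\cdot)$ terms also depend only on $N$ and $v$.

\subsection{Design equilibria}

For $t\in\R^N$ and $A\subseteq[N]$, write $t(A)=\sum_{i\in A}t_i$. A \emph{design} consists of weights $t\in\R_+^N$, with support $U$, and a family $\cA$ of subsets of $U$, called \emph{blocks}, such that:
\begin{enumerate}[label=(D\arabic*)]
\item $t(A)=1$ for every block $A$, and $t(U)>1$;
\item there are numbers $\lambda_A>0$ with $\sum_{A\ni i}\lambda_A=1$ for every $i\in U$;
\item the indicator vectors of the blocks span $\R^U$.
\end{enumerate}
Since $\cA$ determines $t$, there are finitely many designs. Note that $\sum_A\lambda_A=\sum_A\lambda_At(A)=t(U)>1$, so every attribute is missed by some block.

In a \emph{design equilibrium}, the sender names a block $A$, and the receiver uses the plan $\theta_i$ with probability $t_i$ for each $i\in A$. He treats any other message as some fixed block. Thus $q(\theta)=\max_{A\in\cA}t(A\cap\theta)$, and the outcome satisfies
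\[
q_0=0,\qquad Nq_1=t(U),\qquad q_{N-1}=q_N=1,\qquad q\ge q^N.
\]
The top and trimmed top equilibria are special cases. For another example, take $N=4$, weights $(\frac23,\frac13,\frac13,\frac13)$, and blocks $\{1,2\},\{1,3\},\{1,4\},\{2,3,4\}$.

\begin{thm}[Optimality of design equilibria]\label{t:design}
For steep priors, the outcome $q$ of every design satisfies $\bar p_1\le\bar p(q)\le\bar p_{N-1}$. For $p\ge\bar p_1$, the design equilibrium exists if and only if $p\le\bar p(q)$. It is sender-optimal at $p=\bar p(q)$.
\end{thm}

The construction divides the work among the sender's indifferent types. Types with one good attribute mix so that the receiver is indifferent within each block. Types with one flaw mix so that he does not want to look outside the block. There are enough of the latter types exactly when \eqref{e:IR} holds.

\subsection{Fractional covering numbers}

Let $\cH$ be a family of sets with union $[N]$. Its \emph{fractional covering number} is the common value of the dual linear programs
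\begin{gather*}
\min\Big\{\sum_{A\in\cH}\lambda_A:\ \lambda\ge0,\ \sum_{A\ni i}\lambda_A\ge1\text{ for all }i\Big\},\\
\max\big\{t([N]):\ t\ge0,\ t(A)\le1\text{ for all }A\in\cH\big\}.
\end{gather*}
Let $\cT_N$ be the finite set of all such numbers. For $s\ge1$, let $\lfloor s\rfloor_N$ be the largest element of $\cT_N$ that is at most $s$. Finally, put
\[
s(p)=1+\frac{\pi_{N-1}(v_{N-1}-p)}{\pi_1(p-v_1)}.
\]

\begin{thm}[Sender's optimum under steep priors]\label{t:cover}
There is a constant $C$, depending only on $N$ and $v$, such that the following hold for steep priors.
\begin{enumerate}[label=(\roman*)]
\item The top-$1$ equilibrium is sender-optimal on $(\lnu,\bar p_1]$.
\item At each $p\in[\bar p_1,\bar p_{N-1}]$, all sender-optimal equilibria have the same outcome $q$. It satisfies $q_0=0$, $q_{N-1}=q_N=1$, $Nq_1\in\cT_N$, and
\[
\lfloor s(p)-C\e\rfloor_N\le Nq_1\le\lfloor s(p)+C\e\rfloor_N.
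\]
\item $V$ takes at least $2^{N-1}-1$ distinct values on $[\bar p_1,\bar p_{N-1}]$.
\end{enumerate}
\end{thm}

To first order, \eqref{e:IR} reads $Nq_1\le s(p)$. The theorem says that equilibrium rounds this bound down to a fractional covering number. Unless $s(p)$ is within $C\e$ of $\cT_N$, the two bounds in (ii) coincide, and
\[
V(p)=\pi_N+\pi_{N-1}+\pi_1\big(\lfloor s(p)\rfloor_N/N+O(\e)\big).
\]

\subsection{Steiner systems}

The lower-order terms of $V$ carry finer information. A \emph{Steiner system} $S(2,k,N)$ is a family of $k$-element subsets of $[N]$ such that each pair of points lies in exactly one of them. For $3\le k\le N-2$, define a vector $r$ by
\[
r_0=0,\quad r_1=\frac1k,\quad r_2=\frac2k,\quad r_3=\frac2k+\frac{k-2}{k(N-2)},\quad r_j=1\ \text{ for }j\ge4.
\]

\begin{thm}[Steiner systems]\label{t:steiner}
Let $3\le k\le N-2$. For steep priors,
\begin{equation}\label{e:steiner}
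V(\bar p(r))\ge\pi_1r_1+\pi_2r_2+\pi_3r_3+\pi_{N-1}+\pi_N
\end{equation}
if and only if a Steiner system $S(2,k,N)$ exists.
\end{thm}

A projective plane of order $d$ is a system $S(2,d+1,d^2+d+1)$. With these parameters, \eqref{e:steiner} holds when $d$ is a prime power. It fails for $d=6$ \citep{BR} and for $d=10$ \citep{LTS}. To our knowledge, the case $d=12$, where $N=157$, remains open \citep[see][]{BKP}. All of this applies to the linear valuation $v_j=j$ and to the lemon prior above.

\section{Adding a mediator}\label{s:med}

Suppose now that the sender reports her type to a mediator, who privately recommends a plan to the receiver. In a \emph{mediated equilibrium} \citep{Forges}, truthful reporting and obedience are optimal. The bound $x(q)\le\bar x(p)$ still applies. Indeed, (F2) holds with reports in place of messages, and the receiver can still secure $u_0$.

\begin{thm}[Mediation]\label{t:med}
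Let $p\in I$. Some mediated equilibrium has buying probability $\bar x(p)$ if and only if
\[
p\ge\bar p_1\qquad\text{or}\qquad G:=\sum_{j:\,W_j>0}W_j\Big(1-\frac jN\Big)\ge|W_0|.
\]
\end{thm}

For $p\ge\bar p_1$, the mediator secretly randomizes between two adjacent top profiles and reveals only which attribute to check. By Theorem~\ref{t:steps}, mediation strictly benefits the sender at all but finitely many prices in $[\bar p_1,\bar p_{N-1}]$.

\section{Checking several attributes}\label{s:many}

We return to unmediated talk and let the receiver check $n$ attributes, where $1\le n<N$. In the \emph{unanimous top-$k$ profile}, the sender names her top $k$ attributes. The receiver draws $n\wedge k:=\min\{n,k\}$ of them uniformly and buys if and only if all of these are good. He ignores any remaining checks. The outcome is $q_j=\binom{j\wedge k}{n\wedge k}\big/\binom{k}{n\wedge k}$.

Let $T$ count the good attributes in this sample. Let $B$ count those in a uniform sample of $n\wedge(N-k)$ unnamed attributes. For $k<N$, Lemma~3 and the proof of Theorem~6 in \citet{BG} show that the profile is an equilibrium whenever
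\begin{equation}\label{e:unan}
\E[v_{|\theta|}\mid T=(n\wedge k)-1]\le p\le\bar p_{k,n}:=\E[v_{|\theta|}\mid T=n\wedge k,\ B=0].
\end{equation}
Define the strictly increasing sequence
\[
\beta_{k}=v_k\quad(0\le k\le n),\qquad
\beta_{k}=\frac{\sum_{j=n}^k\pi_j\binom jn v_j}{\sum_{j=n}^k\pi_j\binom jn}\quad(n\le k\le N).
\]
The receiver's \emph{commitment payoff} is his highest payoff over all profiles in which the sender is playing a best response.

\begin{thm}[Welfare with several checks]\label{t:many}
For $k=1,\dots,N-1$, we have $\beta_k\le\bar p_{k,n}$. If $\beta_{k-1}<p\le\bar p_{k,n}$, the unanimous top-$k$ profile is an equilibrium that no equilibrium Pareto dominates.

At every price, an equilibrium attains the receiver's commitment payoff. It is the unanimous top-$k$ profile if $\beta_{k-1}\le p\le\beta_k$ for some $k\in[N]$, always buying if $p\le\beta_0$, and never buying if $p\ge\beta_N$.
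\end{thm}

Sender optimality at $\bar p_{k,n}$ does not extend. Take $N=4$, $n=k=2$, $v_j=j$, and $\pi_j=1/5$. At $\bar p_{2,2}=2$, the top-$2$ equilibrium has buying probability $3/5$. Without communication, the receiver sees zero, one, or two good attributes with equal probability, and his expected values are $1/2$, $2$, and $7/2$. So he is willing to buy with probability $2/3$.

\section{Conclusion}\label{s:concl}

Although the attributes are interchangeable, the sender's best equilibrium may treat them very differently. With three attributes, it is enough to disregard one of them. With many attributes and a steep prior, every design is optimal at some price, and the exact optimum depends on which Steiner systems exist.

Two questions remain. First, Theorem~\ref{t:steiner} is an equivalence with an existence problem. It does not show that computing $V$ is NP-hard. Second, our constants $\delta$ and $\e_0$ come from a finiteness argument and may be very small. It would be useful to know how many steps $V$ has when the attributes are independent.

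\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{l:finite}}

The first claim is standard; compare Proposition~2.4 of \citet{BTXZ}. For almost every message $m$, the receiver's lottery is optimal at his posterior, and this posterior is concentrated on types with $f_m(\theta)=q(\theta)$. The prior is the mean of these posteriors, so it lies in their convex hull. By Carath\'eodory's theorem, it is a convex combination of at most $2^N$ of them. Let the sender induce these posteriors with the corresponding messages, and let the receiver treat every other message as one of them. This is an equilibrium with the same $q(\theta)$.

Now fix an equilibrium with message set $\{1,\dots,2^N\}$. Keep $\sigma$ fixed and vary the receiver's lotteries subject to two conditions. After each message, he uses only plans that he used before. Each message sent by a type remains optimal for that type. These conditions define a polytope, and each of its points forms an equilibrium with $\sigma$. On this polytope the outcome is linear, since $q(\theta)=f_m(\theta)$ for any fixed $m$ that $\theta$ sends. The polytope and the linear map depend only on the supports of the two strategies. Let $\cV_N$ collect the images of the vertices over the finitely many possible supports. \qed

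\subsection{Proof of Theorem~\ref{t:three}}

Since $p>\lnu$, always buying yields less than $u_0$. So in any equilibrium,
\begin{equation}\label{e:notone}
\text{plan $1$ fails to be optimal after some message.}
\end{equation}

\paragraph{The case $p\le v_1$.} Here $\emptyset$ is the only low type. Suppose that $q_0>0$. After each message sent by $\emptyset$, some optimal plan accepts $\emptyset$, so plan $1$ is also optimal. Plan $1$ is clearly optimal after all other messages, contrary to \eqref{e:notone}. Hence $q_0=0$ and $q\le q^1$. The price $\bar p_1$ is an average of $v_1,\dots,v_{N-1}$. So $v_1\le\bar p_1$, with equality if $N=2$, and the top-$1$ equilibrium exists.

\paragraph{The case $N=3$ and $p>v_1$.} Since $p\le\bar p_2<v_2$, each singleton has weight $w=-a<0$ and each pair has weight $w=b>0$. By \eqref{e:IR}, the conditions $p\le\bar p_1$, $p\le\tilde p_1$, and $p\le\bar p_2$ are equivalent to $b\ge2a$, $b\ge a$, and $b\ge a/2$. The three values in the theorem are attained by $q^1$, $\tilde q^1$, and $q^2$. It remains to show that $q_0=0$, that $q_1>1/2$ requires $b\ge a$, and that $q_1>2/3$ requires $b\ge2a$.

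Suppose first that $1-\theta_i$ is optimal after $m$, and let $j\ne i$. Switching to $\theta_j$ drops the types that avoid both $i$ and $j$, which are low. It adds the types that contain both, which are high. So no low type other than $\{i\}$ sends $m$.

Now suppose that $q_0>0$, and let $m_0$ be any message sent by $\emptyset$. By the last paragraph, no plan $1-\theta_i$ is used after $m_0$. So plan $1$ is used, and $f_{m_0}(\theta)=q_0+c(\theta)$ for some $c\in\R^3_+$. Since plan $1$ does as well as $\theta_i$, the pair $[3]\setminus\{i\}$ sends $m_0$, for each $i$. Therefore
\[
q(\{i\})\ge q_0+c_i>0,\qquad q(\{i,j\})=q_0+c_i+c_j<q(\{i\})+q(\{j\}).
\]
Take a message $m$ as in \eqref{e:notone}. It is not sent by $\emptyset$. It is also sent by at most one singleton. If a plan $1-\theta_i$ is used after $m$, this was shown above. If not, $f_m$ is additive, and two singletons sending $m$ would give $f_m(\{i,j\})>q(\{i,j\})$. A singleton that sends $m$ is accepted by some optimal plan, because $q(\{i\})>0$. So some optimal plan accepts every low type that sends $m$. Then plan $1$ is optimal too, a contradiction. Hence $q_0=0$.

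It follows that only the plans $0$ and $\theta_i$ are used. Let $t_i=q(\{i\})$, and suppose that $t_1+t_2>1$. Then $t_1>0$, and no message is sent by both $\{1\}$ and $\{2\}$. After a message $m$ sent by $\{1\}$, the plan $\theta_1$ does as well as $\theta_2$, so
\[
b\,\sigma(m\mid\{1,3\})\ge a\,\sigma(m\mid\{1\}).
\]
Thus $\{1,3\}$ sends one of the messages of $\{1\}$ with probability at least $a/b$. If $q_1>1/2$, the two largest $t_i$ sum to more than one, so $b\ge a$. If $q_1>2/3$, any two of them do, so the singletons use disjoint sets of messages. The pair $\{1,3\}$ then sends messages of $\{1\}$ and messages of $\{3\}$ with probability at least $a/b$ each, so $b\ge2a$. \qed

\subsection{Preliminaries for steep priors}\label{a:prelim}

Let $p\in I$ and let $\e$ be small. The price $\lnu$ is an average of the $v_j$ with weights $\pi_j(1-j/N)$, so $\lnu=v_{N-1}-O(\e)$. Also $\bar p_{N-1}<v_{N-1}$. Hence the types with $|\theta|\ge N-1$ are high and all others are low. Rescale the receiver's payoffs so that $W_1=-1$. Then
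\begin{equation}\label{e:scale}
|W_{j+1}|=O(\e|W_j|)\ \ (j\le N-3),\qquad W_{N-1}=s(p)-1,\qquad 1/W_N=O(\e).
\end{equation}
Call a vector $q\in[0,1]^{N+1}$ \emph{full} if $q_{N-1}=q_N=1$. If $q$ is full and $q_0=0$, then
\begin{equation}\label{e:first}
N\big(u(q)-u_0\big)=s(p)-Nq_1+O(\e).
\end{equation}
In particular, $s(\bar p_1)=N+O(\e)$ and $s(\bar p_{N-1})=N/(N-1)+O(\e)$.

For each vector $r$ in Theorem~\ref{t:steiner}, obtain $r^-$ by setting the coordinates $4,\dots,N-2$ to zero. Enlarge $\cV_N$ to contain all design outcomes and all the vectors $r$ and $r^-$. It is still finite and depends only on $N$. Write $q\prec q'$ if $q_j<q'_j$ at the first index where the two vectors differ. Nonzero differences between coordinates of vectors in $\cV_N$ are bounded away from zero. So steepness and \eqref{e:scale} give, for full $q,q'\in\cV_N$,
\begin{equation}\label{e:lex}
q\prec q'\quad\Longrightarrow\quad x(q)<x(q')\ \text{ and }\ u(q)>u(q').
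\end{equation}

\begin{lem}[Optimal outcome]\label{l:opt}
For steep priors and $p\in I$, all sender-optimal equilibria have the same outcome $q^*$. It lies in $\cV_N$, is full, and has $q_0^*=0$.
\end{lem}

\begin{proof}
Let $q\in\cV_N$ be sender-optimal. The top-$(N-1)$ equilibrium exists, so $x(q)\ge\pi_{N-1}+\pi_N$. Hence
\[
\pi_{N-1}(1-q_{N-1})+\pi_N(1-q_N)\le\sum_{j\le N-2}\pi_j=O(\e)\min\{\pi_{N-1},\pi_N\}.
\]
Since $\cV_N$ is finite, $q$ is full. By \eqref{e:lex}, only one element of $\cV_N$ is sender-optimal. By Lemma~\ref{l:finite}, it is the only sender-optimal outcome.

Suppose that $q_0^*>0$, and let $\emptyset$ send $m$. We cannot have $f_m\equiv1$, since $q^0$ violates \eqref{e:IR}. So some plan used after $m$ rejects some type $[N]\setminus\{i\}$. By fullness, this type does not send $m$. Then $\theta_i$ does strictly better than plan $1$. As $f_m(\emptyset)>0$, some plan $1-\theta_l$ must be used. So the only high type that can send $m$ is $[N]\setminus\{l\}$. Comparing $1-\theta_l$ with $\theta_j$, for any $j\ne l$, gives
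\[
|W_0|\,\sigma(m\mid\emptyset)\le\sum_{2\le|\theta|\le N-2}|w(\theta)|\,\sigma(m\mid\theta).
\]
Summing over the messages of $\emptyset$ contradicts \eqref{e:scale}.
\end{proof}

For any sender strategy, define the loss from low types under the plan $\theta_i$ by
\[
\ell_m(i)=\sum_{\theta\ni i,\ |\theta|\le N-2}|w(\theta)|\,\sigma(m\mid\theta).
\]
Now consider an equilibrium with outcome $q^*$. Since $q_0^*=0$, only the plans $0$ and $\theta_i$ are used. So $f_m(\theta)=c^m(\theta)$ for some $c^m\in\R_+^N$ with $c^m([N])\le1$. Let $A_m$ be the support of $c^m$, and let $t_i=q(\{i\})=\max_mc_i^m$. Call $m$ \emph{exact} if $c^m([N])=1$ and $c_i^m=t_i$ for all $i\in A_m$.

\begin{lem}[Exact messages]\label{l:exact}
The loss $\ell_m(i)$ has the same value $\Lambda_m$ for all $i\in A_m$. (Set $\Lambda_m=0$ if $A_m$ is empty.) If $m$ is not exact and $\Lambda_m>0$, then $c_l^m<t_l$ for some $l\in A_m$.
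\end{lem}

\begin{proof}
A high type that sends $m$ is accepted for sure, so it contains $A_m$. The receiver's indifference among the plans $\theta_i$, $i\in A_m$, gives the first claim. If $c^m([N])<1$, then plan $0$ is optimal and no high type sends $m$, so $\Lambda_m=0$. This gives the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{t:design}}

Fix a design $(t,\cA)$ with outcome $q$, and let $\rho=t(U)$. We have $q\le q^1$, with equality on high types. So $u(q)\ge u(q^1)=u_0$ at price $\bar p_1$, which gives $\bar p(q)\ge\bar p_1$. By (F2), $\bar p(q)\le\bar p_{N-1}$. By \eqref{e:IR}, the equilibrium does not exist above $\bar p(q)$. Let $\bar p_1\le p\le\bar p(q)$. We construct the sender's strategy.

\paragraph{Low types.} Each low type that is not a singleton names any block that is best for her. A singleton $\{l\}$ with $l\notin U$ is rejected after every message. She names $A$ with probability $\lambda_A/\rho$.

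Let $D_A(i)=O(\e)$ be the contribution of non-singletons to $\ell_A(i)$. By (D2) and (D3), the system
\[
\sum_{A\ni i}\Lambda_A=\frac1N+\sum_{A\ni i}D_A(i),\qquad i\in U,
\]
has a solution with $\Lambda_A=\lambda_A/N+O(\e)$. For $i\in U$, let $\{i\}$ name each block $A\ni i$ with probability $N(\Lambda_A-D_A(i))$. These numbers are positive and sum to one, and these blocks are best for her. Since $\rho>1$, we obtain
\begin{align*}
\ell_A(i)&=\Lambda_A&&\text{for }i\in A,\\
\ell_A(l)&\le\lambda_A/(N\rho)+O(\e)<\Lambda_A&&\text{for }l\notin A.
\end{align*}

\paragraph{High types.} Type $[N]$ names a uniformly random block. Type $[N]\setminus\{l\}$ names only blocks $A\not\ni l$, with probabilities that satisfy
\begin{equation}\label{e:deter}
\frac{W_{N-1}}N\,\sigma(A\mid[N]\setminus\{l\})\ge\Lambda_A-\ell_A(l).
\end{equation}
To see that this is possible, note that
\[
\sum_A\Lambda_A=\sum_A\sum_{i\in A}t_i\ell_A(i)=\sum_{j\le N-2}|W_j|q_j,
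\qquad
\sum_A\ell_A(l)=\sum_{j\le N-2}|W_j|\frac jN.
\]
The right side of \eqref{e:deter} is positive for $A\not\ni l$ and zero for $A\ni l$. Its sum over $A\not\ni l$ is therefore $\sum_{j\le N-2}|W_j|(q_j-j/N)$. This is at most $W_{N-1}/N$ because $u(q)\ge u_0$. All high types are accepted for sure, so the sender is playing a best response.

\paragraph{The receiver.} Let $H_A$ be the sum of $w(\theta)\sigma(A\mid\theta)$ over high types. After message $A$, each plan $\theta_i$ with $i\in A$ yields $H_A-\Lambda_A$. By \eqref{e:deter}, no plan $\theta_l$ with $l\notin A$ yields more. Plan $1$ adds only low types. The remaining plans reject $[N]$, so they yield at most $W_{N-1}$, which is $O(1)$ because $p\ge\bar p_1$. By \eqref{e:scale}, this is less than $W_N/|\cA|-\Lambda_A\le H_A-\Lambda_A$. So we have an equilibrium.

\paragraph{Optimality.} Let $p=\bar p(q)$. If $x(q^*)>x(q)$, then \eqref{e:lex} gives $q\prec q^*$ and hence $u(q^*)<u(q)=u_0$. This contradicts \eqref{e:IR}. There are finitely many designs, so one $\e_0$ serves for all of them. \qed

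\subsection{Proof of Theorem~\ref{t:cover}}

\begin{lem}[Covering numbers and designs]\label{l:cover}
Every $\rho\in\cT_N\setminus\{1\}$ equals $t(U)$ for some design. There are at least $2^{N-1}-1$ such numbers.
\end{lem}

\begin{proof}
Take optimal solutions $\lambda$ and $t^0$ of two dual programs with value $\rho$, and let $\cA_0$ and $U_0$ be their supports. By complementary slackness, $t^0(A)=1$ for $A\in\cA_0$ and $\sum_{A\ni i}\lambda_A=1$ for $i\in U_0$. Consider the vectors $t\ge0$ that vanish outside $U_0$ and satisfy $t(A)=1$ for all $A\in\cA_0$. Each has $t(U_0)=\sum_A\lambda_At(A)=\rho$, so they form a nonempty polytope. Let $t$ be a vertex, with support $U$. Because $t$ is a vertex, the indicators of the sets $A\cap U$, $A\in\cA_0$, span $\R^U$. These sets form a design with $t$, once we add up the $\lambda_A$ of any sets that coincide.

For the count, let $R_N$ be the set of numbers $\rho>1$ with the following property. There are a family of subsets of $[N]$ and vectors $\lambda,t\ge0$ such that $\sum_{A\ni i}\lambda_A=1$ for all $i\in[N]$, $t(A)=1$ for all sets $A$ in the family, and $\sum_A\lambda_A=\rho$. Then $t([N])=\rho$, so $R_N\subseteq\cT_N$ by duality. A partition into two sets shows that $2\in R_N$ for $N\ge2$. If $\rho\in R_N$, adding a new point as a set of its own gives $\rho+1\in R_{N+1}$. Taking complements in this new family, and dividing $\lambda$ and $t$ by $\rho$, gives $1+1/\rho\in R_{N+1}$. The first number exceeds $2$ and the second is below $2$. So $|R_{N+1}|\ge2|R_N|+1$, and $|R_N|\ge2^{N-1}-1$.
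\end{proof}

Part (i) of the theorem follows from $q_0^*=0$. Part (iii) follows from Lemma~\ref{l:cover}, Theorem~\ref{t:design}, and \eqref{e:lex}.

For (ii), given Lemma~\ref{l:opt}, we first show that $Nq_1^*\in\cT_N$. Use the notation of Lemma~\ref{l:exact}. Let $U$ be the support of $t$, which is nonempty because $q^*$ is full. If $c_l^m<t_l$, then $\{l\}$ does not send $m$, so only types with $2\le|\theta|\le N-2$ contribute to $\ell_m(l)$. Hence the sum of $\Lambda_m$ over inexact messages is $O(\e)$. For $i\in U$, the type $\{i\}$ sends only messages with $i\in A_m$. Therefore
\[
\sum_{m\text{ exact}:\ i\in A_m}N\Lambda_m=1+O(\e),\qquad i\in U.
\]
Multiply by $t_i$ and sum over $i$. Since $t(A_m)=1$ for exact $m$, we get
\[
\sum_{m\text{ exact}}N\Lambda_m=Nq_1^*+O(\e).
\]
Let $\cH$ consist of the sets $A_m\cup([N]\setminus U)$ with $m$ exact. The weights $N\Lambda_m$, scaled by $1+O(\e)$, are feasible in the minimization program for $\cH$. The vector $t$ is feasible in the maximization program. So $Nq_1^*$ is within $O(\e)$ of $\cT_N$. Since $\cV_N$ and $\cT_N$ are finite, $Nq_1^*\in\cT_N$.

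Let $C$ bound the constant in \eqref{e:first}. Then \eqref{e:IR} gives $Nq_1^*\le s(p)+C\e$, which proves the upper bound. For the lower bound, let $\rho=\lfloor s(p)-C\e\rfloor_N$. If $\rho=1$, there is nothing to prove. Otherwise, take a design whose outcome has $Nq_1=\rho$. By \eqref{e:first}, $u(q)\ge u_0$, so the design equilibrium exists by Theorem~\ref{t:design}. By \eqref{e:lex}, $q_1^*\ge q_1$. \qed

\subsection{Proof of Theorem~\ref{t:steiner}}

We have $N/(N-1)<Nr_1<N$. By \eqref{e:first}, $u(r)-u_0$ is positive at $\bar p_1$ and negative at $\bar p_{N-1}$. So $p=\bar p(r)$ lies between these prices. The right side of \eqref{e:steiner} is $x(r^-)$.

\paragraph{From a Steiner system to an equilibrium.} In a Steiner system, each point lies in $R=(N-1)/(k-1)>1$ blocks. Put $t_i=1/k$ and $\lambda_A=1/R$. The Gram matrix of the $N$ rows of the incidence matrix has $R$ on the diagonal and $1$ elsewhere, so it is nonsingular. Thus (D1)--(D3) hold. Every pair lies in a block, and a fraction $(k-2)/(N-2)$ of triples do. So the outcome $q$ of this design agrees with $r$ in coordinates $0,\dots,3$, and $r^-\le q\le r$. It follows that $u(q)\ge u(r)=u_0$. By Theorem~\ref{t:design}, $V(p)\ge x(q)\ge x(r^-)$.

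\paragraph{From an equilibrium to a Steiner system.} Suppose that $x(q^*)\ge x(r^-)$. We also have $u(q^*)\ge u_0=u(r)$. By \eqref{e:lex}, $r^-\preceq q^*\preceq r$, so $q_j^*=r_j$ for $j\le3$. Take an equilibrium with outcome $q^*$, and use the notation of Lemma~\ref{l:exact}. Then $t([N])=N/k>1$. We abbreviate $q(\{i,j\})$ to $q(ij)$, and likewise for triples.

\emph{Step 1: pairs send exact messages.} Clearly $q(ij)\le t_i+t_j$. Since $q_2^*=2q_1^*$, equality holds for every pair. So $\{i,j\}$ sends only messages with $c_i^m=t_i$ and $c_j^m=t_j$. If $c_l^m<t_l$, then no singleton or pair containing $l$ sends $m$. By Lemma~\ref{l:exact} and \eqref{e:scale},
\[
\sum_{m\text{ not exact}}\Lambda_m\le\sum_{j=3}^{N-2}|W_j|<|W_2|\Big/\binom N2.
\]
If $t_i>0$, then each message $m$ sent by $\{i,j\}$ has $i\in A_m$, so $\Lambda_m\ge\sigma(m\mid\{i,j\})\,|W_2|/\binom N2$. Hence every pair with $t_i+t_j>0$ sends some exact message.

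\emph{Step 2: a pair determines its exact message.} We claim that every pair satisfies
\begin{equation}\label{e:triple}
\sum_{l\ne i,j}\big(q(ijl)-q(ij)\big)\ge1-q(ij).
\end{equation}
If $t_i=t_j=0$, the left side is at least $t([N])>1$, so the inequality is strict. Otherwise, let $m$ be any exact message with $c_i^m=t_i$ and $c_j^m=t_j$. Then $q(ijl)\ge q(ij)+c_l^m$, and summing over $l$ gives \eqref{e:triple}.

The average of \eqref{e:triple} over all pairs reads $(N-2)(q_3^*-q_2^*)\ge1-q_2^*$. By the choice of $r_3$, this holds with equality. So \eqref{e:triple} is an equality for every pair. Hence no pair has $t_i=t_j=0$, and every message $m$ as above satisfies
\begin{equation}\label{e:unique}
c_l^m=q(ijl)-q(ij)\qquad\text{for all }l\ne i,j.
\end{equation}
Thus $c^m$ depends only on the pair. Denote its support by $A(ij)$.

\emph{Step 3: the weights are equal.} If $l\notin A(ij)\cup\{i,j\}$, then \eqref{e:unique} gives $t_i+t_j=q(ijl)\ge\max\{q(il),q(jl)\}$, so
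\begin{equation}\label{e:light}
t_l\le\min\{t_i,t_j\}.
\end{equation}
Since $t([N])>1$, some such $l$ has $t_l>0$. Therefore all weights are positive, and $\{i,j\}\subseteq A(ij)\ne[N]$. By Step~2, each pair lies in exactly one of the sets that are supports of exact messages.

Suppose that $t_i>t_j$ for some $i$ and $j$. By \eqref{e:light}, $i\in A(jh)$ for every $h\ne j$. Then $A(jh)=A(ij)$ for every $h\ne j$, so $A(ij)=[N]$, a contradiction. Hence $t_i=1/k$ for all $i$. The support of each exact message then has $k$ elements, and these supports form a Steiner system. \qed

\subsection{Proof of Theorem~\ref{t:med}}

Let $j^*<N$ be the last index with $W_j<0$. If $g\in[0,1]^{N+1}$ is nonincreasing, then
\begin{equation}\label{e:cross}
\sum_jW_jg_j\le g_{j^*}\sum_jW_j\le\max\Big\{0,\sum_jW_j\Big\}.
\end{equation}
The same holds if each $W_j$ is multiplied by its own nonnegative factor.

\paragraph{The case $p\ge\bar p_1$.} Some mixture $q$ of adjacent vectors $q^k$ and $q^{k+1}$, with $k\ge1$, has $x(q)=\bar x(p)$ and $u(q)=u_0$. The mediator draws $K\in\{k,k+1\}$ with these mixing weights. He recommends $\theta_i$, where $i$ is uniform among the top $K$ attributes of the report, with uniform tie-breaking. Truthful reporting is optimal for each $K$.

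The recommendation is independent of $|\theta|$. Given $|\theta|=j$, the recommended attribute is good with probability $q_j$, and each other attribute is good with probability $h_j=(j-q_j)/(N-1)$. So a plan $\theta_l$ with $l\ne i$ yields $u(h)=(Nu_0-u(q))/(N-1)=u_0$. The remaining plans accept with probabilities $0$, $1$, $1-q_j$, or $1-h_j$, all nonincreasing in $j$. By \eqref{e:cross}, they yield at most $u_0$. So obedience is optimal.

\paragraph{The case $p<\bar p_1$.} Here $\bar x(p)\in(x_1,1)$. By \eqref{e:IR}, an outcome attaining it must lie on the last segment of $\hat y$. On that segment, $y-v_0x=\sum_j\pi_j(v_j-v_0)$. So the outcome must be $q=(\alpha,1,\dots,1)$, where $\alpha\in(0,1)$ solves $u(q)=u_0$.

For necessity, let $\gamma(\theta)$ be the probability that report $\theta$ leads to a plan that accepts $\emptyset$. Truthful reporting by $\emptyset$ requires $\gamma(\theta)\le\gamma(\emptyset)=\alpha$. Whenever such a plan is recommended, it accepts the true type. The receiver could replace these plans by a uniformly random plan $\theta_i$. So obedience requires
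\[
0\le\sum_\theta w(\theta)\gamma(\theta)\big(1-|\theta|/N\big)\le\alpha(W_0+G).
\]

For sufficiency, let $\gamma_0=\alpha$, let $\gamma_j=\alpha|W_0|/G\le\alpha$ if $W_j>0$, and let $\gamma_j=0$ otherwise. After a report of size $j$, the mediator recommends plan $1$ with probability $\gamma_j$. Otherwise he recommends $\theta_i$ for a uniformly drawn best attribute of the report. Truthful reporting is optimal.

We have $\sum_j\gamma_jW_j(1-j/N)=0$. So after the recommendation of plan $1$, this plan ties with each $\theta_l$ at a nonnegative payoff, and all other plans yield zero. After a recommendation $\theta_i$, the relevant weights are $W_j'=(1-\gamma_j)W_j$. They satisfy
\[
\sum_{j\ge1}W_j'(1-j/N)=u(q)-u_0=0.
\]
Hence $\theta_i$ ties with each $\theta_l$. Its payoff is proportional to $\sum_{j\ge1}W_j'$. This sum exceeds $\sum_{j\ge0}W_j'$, and it is nonnegative by the first inequality in \eqref{e:cross} with $g_j=1-j/N$. By \eqref{e:cross} again, no remaining plan does better. \qed

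\subsection{Proof of Theorem~\ref{t:many}}

\paragraph{Sender incentives.} We adapt Lemma~1 of \citet{BG}. Suppose that the sender is playing a best response. Let $d_i$ be the probability, in state $\theta$, that the receiver checks $i$ and buys. Then $\sum_{i\in\theta}d_i\le nq(\theta)$. Type $\theta\setminus\{i\}$ can imitate $\theta$, so $q(\theta\setminus\{i\})\ge q(\theta)-d_i$. Averaging over $i\in\theta$ and over $|\theta|=j$ gives $q_{j-1}\ge(1-n/j)q_j$. Hence $z_j=q_j/\binom jn$ is nonincreasing for $j\ge n$. This restriction does not involve the price.

\paragraph{The receiver's optimum.} Let $\beta_{k-1}\le p\le\beta_k$. If $k\le n$, the unanimous profile gives the receiver his full-information payoff. If $k>n$, then $W_j\le0$ for $j<n$ and $W_j\ge0$ for $j>k$. The partial sum $S_l=\sum_{j=n}^lW_j\binom jn$ has the sign of $\beta_l-p$. Summation by parts gives
\[
\sum_{j=n}^kW_jq_j=\sum_{l=n}^{k-1}S_l(z_l-z_{l+1})+S_kz_k\le S_k\Big/\binom kn.
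\]
The unanimous outcome attains this bound. It also equals $0$ for $j<n$ and $1$ for $j>k$. So it maximizes $u$. If $p\ge\beta_N$, the same identity with $k=N$ shows that never buying is optimal. If $p\le\beta_0$, always buying is optimal. In these last two cases, and for $k=N$, the optimal strategy ignores the message, so it forms an equilibrium with babbling.

\paragraph{Equilibrium for $k<N$.} If $k\le n$, the left side of \eqref{e:unan} is $v_{k-1}=\beta_{k-1}$. If $k>n$, it is an average of $v_{n-1},\dots,v_{k-1}$ with weights $\pi_j\binom j{n-1}(k-j)$. The ratio of $\pi_j\binom jn$ to this weight is $(j-n+1)/(n(k-j))$, which increases in $j$. So this average is at most $\beta_{k-1}$. For $j\le k$, the likelihood of the event defining $\bar p_{k,n}$ is proportional to $\binom j{n\wedge k}$. Thus $\bar p_{k,n}$ is an average of $\beta_k$ and values $v_j$ with $j>k$, so $\bar p_{k,n}\ge\beta_k$. By \eqref{e:unan}, the profile is an equilibrium on $[\beta_{k-1},\bar p_{k,n}]$.

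\paragraph{Pareto efficiency.} Let $(x',y')$ belong to the unanimous profile and $(x,y)$ to any equilibrium. Optimality at the price $\beta_{k-1}$ gives $y-y'\le\beta_{k-1}(x-x')$. If $p>\beta_{k-1}$ and $x\ge x'$, then $y-px\le y'-px'$, strictly so when $x>x'$. \qed

\end{document}
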